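\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tD}{\tilde D}

\begin{document}

\title{Exponentially accurate few-particle approximation of the groundstate properties of interacting bosonic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Werpachowski and Kijowski approximate the groundstate of $N$ bosons by that of a renormalized Hamiltonian for $N'\ll N$ particles. The resulting Hall-Post lower bound misses the energy by an amount of order $N/N'$. We minimize the same Hamiltonian over the $N'$-particle density matrices which obey the positivity conditions of reduced density matrix theory. We prove that this gives a lower bound with error at most $(N'/2N)^{\kappa N'}$ for all $N_0\le N'\le N$, where $\kappa>0$ and $N_0$ do not depend on $N$. The one- and two-particle density matrices are recovered at the square root of this rate. The theorem holds for trapped bosons in the mean-field scaling with a unique, nondegenerate Hartree minimizer. It needs neither weak coupling nor a finite one-particle basis. As an example, we treat the 1D gas with repulsive contact interaction in a harmonic trap.
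\end{abstract}

\maketitle

\section{Introduction}

The cost of diagonalizing the Hamiltonian of $N$ bosons grows so fast with $N$ that one would like to work with a few particles only. Werpachowski and Kijowski~\cite{wk} proposed to keep $N'\ll N$ particles and to renormalize the Hamiltonian so that it measures the energy of the large system. Its lowest eigenvalue is the Hall-Post lower bound~\cite{hp}, and its groundstate approximates the reduced density matrices (RDMs). They supported the method numerically. They also traced its error to the fact that a general $N'$-particle density matrix is not $N$-representable~\cite{coleman}.

Much more is now known about the mean-field scaling. Hartree theory gives the leading order of the energy~\cite{lnr} and Bogoliubov theory gives the next one~\cite{seiringer,grech,lnss}. Bo{\ss}mann, Petrat and Seiringer~\cite{bps} obtained an asymptotic expansion to every order in $1/N$, for a class of interactions which excludes contact potentials. Pizzo~\cite{pizzo} constructed a convergent expansion on the torus. Truncations of these expansions are not by themselves bounds on the energy.

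Lower bounds come from imposing necessary conditions for representability, in particular the positivity conditions of Refs.~\cite{gp,me}. For bosons these have been used numerically in Refs.~\cite{gm,knight}. General convergence rates are known for polynomial optimization on a finite-dimensional sphere, where the rate is the inverse square of the level~\cite{ff}, and for Pauli Hamiltonians~\cite{almasi,klep}. Exponential convergence of a related hierarchy has been proved for weakly interacting chains~\cite{lin}. Hastings~\cite{hastings} showed that low levels reproduce low orders of weak coupling perturbation theory in several models, using operators which nearly annihilate the groundstate.

In this paper we prove that the positivity conditions make the method of Ref.~\cite{wk} exponentially accurate in $N'$, uniformly in $N$. Moreover, any prescribed power of $1/N$ is reached with an $N'$ independent of $N$. To our knowledge, neither property was known for a few-particle lower bound in this setting. Section~\ref{sec:method} describes the method, states the theorem and proves it. Section~\ref{sec:example} applies it to the gas studied in Ref.~\cite{wk}, and Section~\ref{sec:summary} is a summary.

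\section{Hamiltonian renormalization with positivity conditions}
\label{sec:method}

Let $T=-\frac12\Delta+V_1$ act on $L^2(\mathbb R^d)$, where $V_1\ge0$ is locally bounded and tends to infinity at infinity. The Hamiltonian and its renormalized version~\cite{wk} are
\begin{align}
\hat H_N&=\sum_{k=1}^N T_k+\frac1{N-1}\sum_{k'<k\le N}v(x_k-x_{k'}),\\
\hat H_{N'}&=\frac N{N'}\Bigl[\sum_{k=1}^{N'}T_k+\frac1{N'-1}\sum_{k'<k\le N'}v(x_k-x_{k'})\Bigr].
\end{align}
Both act on symmetric functions. We write $E_0$ for the groundstate energy of $\hat H_N$ and $\rho_0^{(k)}$ for the $k$-RDM of a groundstate, with trace one. We make two assumptions.

\textbf{(A1)} The interaction $v$ is a real, even distribution. For each $\eta>0$ it is the sum of a bounded function and a remainder $v'$ with $|\int v'\bar f f'|\le\eta\|f\|_{H^1}\|f'\|_{H^1}$.

Consider the Hartree functional $E_{\rm H}[f]=\langle f,Tf\rangle+\frac12\langle |f|^2,v*|f|^2\rangle$ on normalized $f$, and call its minimum $e_{\rm H}$. A minimizer $\varphi$ can be chosen positive. It is then the simple groundstate of $h=T+v*\varphi^2-\mathrm{const}$, where the constant is fixed by $h\varphi=0$. Let $\hh=\{\varphi\}^\perp$, and let $Q$ be the compression to $\hh$ of the kernel $\varphi(x)v(x-x')\varphi(x')$.

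\textbf{(A2)} The minimizer is unique up to a phase, and $h+2Q$ is bounded below on $\hh$ by a positive constant.

Let $\rho$ be a bosonic $N'$-particle density matrix of finite energy, with $k$-RDMs $\rho^{(k)}$. It defines a linear functional $\omega$ on polynomials of degree at most $2N'$ in creation and annihilation operators. For a $k$-particle kernel $y$ we put
\begin{equation}
\omega\bigl((a^\dagger)^k y\,a^k\bigr)=\frac{N!}{(N-k)!}\Tr\bigl(y\rho^{(k)}\bigr),
\end{equation}
and $\omega$ vanishes on normal ordered monomials which change the particle number. Then $\omega(\hat H_N)=\Tr\hat H_{N'}\rho$. Also $\omega(X(\hat N-N))=0$ if $X$ has degree at most $2N'-2$, where $\hat N$ is the number operator.

We call $\rho$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\omega(A^\dagger A)\ge0
\end{equation}
for every polynomial $A$ of degree at most $N'$ in the creation and annihilation operators of the eigenmodes of $T$. These are the $N'$-positivity conditions~\cite{me}. They are semidefinite constraints on $\rho$, in which $N$ is only a parameter. Define
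\[
E_{\rm pos}=\inf\{\Tr\hat H_{N'}\rho:\ \rho\text{ admissible}\}.
\]
Without the constraints the infimum is the Hall-Post bound $E_{\rm HP}$. The $N'$-RDM of a groundstate is admissible, so $E_{\rm HP}\le E_{\rm pos}\le E_0$.

\begin{theorem}
Assume (A1) and (A2). There are constants $\kappa>0$, $N_0$ and $C$, depending only on $V_1$ and $v$, with the following property. Let $N_0\le N'\le N$ and $\delta=(N'/2N)^{\kappa N'}$. Then
\begin{equation}\label{eq:main1}
E_0-\delta\le E_{\rm pos}\le E_0 .
\end{equation}
If $\rho$ is admissible and $\Tr\hat H_{N'}\rho\le E_0+\varepsilon$ with $0\le\varepsilon\le1$, then
\begin{equation}\label{eq:main2}
\bigl\|\cT^{1/2}\bigl(\rho^{(2)}-\rho_0^{(2)}\bigr)\cT^{1/2}\bigr\|_1\le C\sqrt{\varepsilon+\delta},\qquad \cT=1+T_1+T_2 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm.
\end{theorem}

Every minimizer satisfies \eqref{eq:main2} with $\varepsilon=0$.

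The rest of this section is the proof. We write the Hamiltonian as a square plus a remainder in three ways. The first is accurate to high order near the condensate, the second is coercive there, and the third is useful far from it. We join them with a polynomial partition of unity in the number of excitations. Localization in this number is standard for true states~\cite{lnss}. Here every step must follow from \eqref{eq:adm} alone.

Constants $C$ depend only on $V_1$ and $v$, and may change from line to line. Multiplying the Hamiltonian by a number, we assume $h\ge1$ on $\hh$.

\subsection{Expansion around the condensate}

By (A1), $v*\varphi^2$ is bounded, so $1+T$ and $1+h$ define equivalent norms. Put
\[
W(x,x')=v(x-x')-(v*\varphi^2)(x)-(v*\varphi^2)(x')+\langle\varphi^2,v*\varphi^2\rangle .
\]
The average of $W$ against $\varphi^2$ in either variable vanishes, and
\begin{equation}\label{eq:centered}
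\hat H_N-Ne_{\rm H}=\sum_kh_k+\frac1{N-1}\sum_{k'<k}W(x_k,x_{k'}),\qquad
E_{\rm H}[f]-e_{\rm H}=\langle f,hf\rangle+\tfrac12\langle f\otimes f,Wf\otimes f\rangle .
\end{equation}
For two-particle functions, (A1) gives
\begin{equation}\label{eq:Wbound}
|\langle f,Wf'\rangle|\le C\|(1+h_1)^{1/2}f\|\,\|(1+h_1)^{1/2}f'\| .
\end{equation}
Taking $f'=\varphi\otimes\varphi$ shows that $h^{-1/2}Q$ is Hilbert-Schmidt. So $Q$ has form bound zero relative to $h$, and (A2) implies $c_0h\le h+2Q\le Ch$ for some $0<c_0\le1$.

\begin{lemma}\label{lem:far}
There is $c\in(0,c_0)$ such that for every $\eta>0$ one can find $n\ge2$ with
\[
h^{(n)}:=\frac{1-c}{n}\sum_{k\le n}h_k+\frac1{n(n-1)}\sum_{k'<k\le n}W(x_k,x_{k'})\ge-\eta
\]
on symmetric $n$-particle functions.
\end{lemma}

\begin{proof}
We first claim that $E_{\rm H}[f]-e_{\rm H}\ge c\langle f,hf\rangle$ for some $c>0$. Otherwise there are normalized $f_j$ with $E_{\rm H}[f_j]-e_{\rm H}<\langle f_j,hf_j\rangle/j$. By (A1) they form a minimizing sequence which is bounded in the energy norm. A subsequence converges weakly in that norm and strongly in $L^2$, and by (A1) the interaction energy converges. Hence, after a choice of phases, $f_j\to\varphi$ in the energy norm.

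Write $f_j=s_j\varphi+b$ with $s_j\ge0$ and $b=b_1+\mathrm ib_2\in\hh$, where $b_1,b_2$ are real. By \eqref{eq:centered} and \eqref{eq:Wbound},
\[
E_{\rm H}[f_j]-e_{\rm H}=\langle b_1,(h+2Q)b_1\rangle+\langle b_2,hb_2\rangle+O(\|h^{1/2}b\|^3)\ge(c_0-o(1))\langle f_j,hf_j\rangle .
\]
This contradiction proves the claim.

We now use the following theorem~\cite[Sec.~3]{lnr}. Suppose that a one-particle operator is bounded below and has compact resolvent, and that the pair interaction has form bound less than one relative to it. Then the mean-field groundstate energy per particle converges to the Hartree minimum. For the operator $(1-c)h$ and the interaction $W$, that minimum is zero by the claim.
\end{proof}

Put $\nu=1/N$ and split the rescaled annihilation field as
\[
\alpha=\sqrt\nu\,a=\varphi u+\beta,\qquad t=\beta^\dagger\beta,\qquad D=h^{1/2}\beta .
\]
Here $u$ annihilates the condensate mode. The operators $\beta$ and $D$ are vector-valued, with one extra index in $\hh$. We have $[u,u^\dagger]=\nu$, $[\beta_i,\beta_j^\dagger]=\nu\delta_{ij}$ and $\nu\hat N=u^\dagger u+t$. We write $X\simeq X'$ if $X-X'$ is a polynomial multiplied on the right by $\nu\hat N-1$. The functional $\omega$ respects this relation.

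The quadratic part of the Hamiltonian is
\[
L_2=D^\dagger D+\beta^\dagger Q\beta+\tfrac12(\beta^\dagger Q\beta^\dagger+\beta Q\beta).
\]
We need its usual diagonalization (compare Ref.~\cite{grech}) with control of the energy norm.

\begin{lemma}\label{lem:bog}
There are operators $\gamma$, with the commutation relations of $\beta$ and a vacuum $|0\rangle$ in the Fock space over $\hh$, and an operator $\Omega\ge1/C$, such that with $\tD=\Omega^{1/2}\gamma$,
\[
L_2=\tD^\dagger\tD+\nu E_{\rm B},
\]
\begin{equation}\label{eq:subst}
\beta=U_+\gamma+U_-\gamma^\dagger,\quad D=y_1\tD+y_2\gamma^\dagger,\quad
\gamma=U_+^T\beta-U_-^T\beta^\dagger,\quad \tD=y_3D+y_4\beta^\dagger .
\end{equation}
Here $U_+,y_1,y_3$ are bounded, $U_-,y_2,y_4$ are Hilbert-Schmidt, and $E_{\rm B}<0$ unless $Q=0$. Moreover $L_2-cD^\dagger D=Z_1^\dagger Z_1+\mathrm{const}\cdot\nu$, where $Z_1$ has the same form in $D,\beta^\dagger$ as $\tD$.
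\end{lemma}

\begin{proof}
Define $\Omega^2=h^{1/2}(h+2Q)h^{1/2}$ as a form. It is comparable to $h^2$, so $\Omega$ is comparable to $h$. Let $U_\pm=\frac12(h^{1/2}\Omega^{-1/2}\pm h^{-1/2}\Omega^{1/2})$. These real operators define a canonical transformation, and substitution turns $L_2$ into $\gamma^\dagger\Omega\gamma$ plus a constant. One finds
\[
y_1=\tfrac12(1+h\Omega^{-1}),\quad y_2=\tfrac12(h-\Omega)\Omega^{-1/2},\quad y_3=\tfrac12(1+\Omega h^{-1}),\quad y_4=\tfrac12(\Omega-h)h^{-1/2}.
\]
Suppose $\Omega f=sf$ and $hf'=s'f'$. Then $(s^2-s'^2)\langle f,f'\rangle=2\sqrt{s'}\langle h^{1/2}f,Qf'\rangle$, that is,
\[
\langle f,\Omega^{-1/2}(\Omega-h)f'\rangle=\frac{2\sqrt{ss'}}{s+s'}\,\langle h\Omega^{-1}f,\,h^{-1/2}Qf'\rangle .
\]
The fraction is at most one, so $y_2$ is Hilbert-Schmidt. Therefore so are $y_4=-y_2\Omega^{1/2}h^{-1/2}$ and $U_-=h^{-1/2}y_2$. A canonical transformation with Hilbert-Schmidt $U_-$ is unitarily implementable~\cite{shale}, which gives $|0\rangle$.

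The expectation of $L_2$ in the vacuum of $\beta$ is zero, so $E_{\rm B}=-\|y_4\|_{\rm HS}^2$. This vanishes only if $\Omega=h$, that is, $Q=0$. For the last statement, repeat the construction with $(1-c)h$ in place of $h$.
\end{proof}

\subsection{Polynomials and their norms}

Fix an integer $K\ge8$. It will be the order to which we expand. Constants will not depend on it. A \emph{term} is an expression
\[
(D^\dagger)^{j'}\,\nu^q(\beta^\dagger)^r\,y\,\beta^s\,D^{j},\qquad j,j'\in\{0,1\},
\]
with a bounded kernel $y$. The kernel may carry further Hilbert space indices, so terms may be vector- or matrix-valued. We assign to a term
\[
\text{the order }J=2q+r+s+j+j',\qquad\text{the charge }k=r+j'-s-j,\qquad\text{the size }\|y\|K^{-q}.
\]
Note that $|k|\le J$, and that a term $X$ of charge $k$ satisfies $Xp(t)=p(t-k\nu)X$.

We treat $\nu$ as a variable. The part of order $J$ of a polynomial is then $\nu^{J/2}$ times a quadratic form independent of $\nu$, so identities hold order by order. A polynomial is always given as a definite list of terms. For $z>0$ let
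\[
\|X\|_z=\sum_{\text{terms}}\text{size}\cdot z^J\exp\bigl(-J_0^2/2K\bigr),\qquad J_0=J-j-j' .
\]
This is a variant of the formal norms of Ref.~\cite{bk}. If $X$ does not end with $D$ and $X'$ does not begin with $D^\dagger$, then
\begin{equation}\label{eq:banach}
\|XX'\|_z\le\|X\|_z\|X'\|_z .
\end{equation}
To see this, apply Wick's theorem to two terms. There are $\binom sl\binom{r'}ll!$ ways to make $l$ contractions. Each gives a factor $\nu^l$ and a kernel of norm at most $\|y\|\|y'\|$. The product of the sizes is thus multiplied by at most $\sum_l(sr'/K)^l/l!\le\exp(J_0J_0'/K)$. The Gaussian weight cancels this factor.

We call a polynomial \emph{tame} if its order is at most $CK$ and its terms of order $J$ have total size at most $C^{J+1}$. For polynomials of order at most $CK$, this is equivalent to a bound on $\|X\|_z$ for one fixed $z$. The same definitions apply with $\gamma,\tD$ in place of $\beta,D$. The substitutions \eqref{eq:subst} preserve the order and replace each factor by an expression of norm at most $Cz$. By \eqref{eq:banach} they preserve tameness.

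Next we restore the condensate. Let $u_k=u^k$ for $k\ge0$ and $u_k=(u^\dagger)^{-k}$ for $k<0$. If $X_k$ is the part of $X$ with charge $k$, put
\[
X^\flat=\sum_kX_ku_k .
\]
This operator conserves the particle number. We have $u_ku_{k'}=u_{k+k'}\pi_{kk'}(u^\dagger u)$, where $\pi_{kk'}(x)$ is a product of at most $\min(|k|,|k'|)$ factors $x+i\nu$, with integers $|i|\le\max(|k|,|k'|)$. Therefore
\[
X^\flat X'^\flat\simeq(X\circ X')^\flat,\qquad X\circ X'=\sum_{k,k'}X_kX'_{k'}\pi_{kk'}(1-t).
\]
Moving $D$ to the right of a function of $t$ only shifts $t$ by $\nu$.

Following Holstein and Primakoff~\cite{holstein}, define for $k\ge0$
\[
\sigma_k(t)=\prod_{i=0}^{k-1}(1-t-i\nu)^{1/2},\qquad \sigma_{-k}(t)=\prod_{i=1}^{k}(1-t+i\nu)^{1/2},
\]
and let $\Phi(X)=\sum_kX_k\sigma_k(t)$, as a formal power series. The $\sigma_k$ are the matrix elements of $u_k$, so $\sigma_k(t+k'\nu)\sigma_{k'}(t)=\sigma_{k+k'}(t)\pi_{kk'}(1-t)$ and $\sigma_k(t-k\nu)=\sigma_{-k}(t)$. Hence
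\begin{equation}\label{eq:hom}
\Phi(X\circ X')=\Phi(X)\Phi(X'),\qquad\Phi(X^\dagger)=\Phi(X)^\dagger .
\end{equation}
The map $\Phi$ leaves the lowest order unchanged, and its inverse multiplies by $\sigma_k^{-1}$.

For $|i|\le CK$ and small fixed $z$, \eqref{eq:banach} shows that $1-t+i\nu$ and its powers $\pm\frac12$ have norm at most $2$. Thus $\sigma_k^{\pm1}$ and $\pi_{kk'}(1-t)$ have norm at most $2^{|k|}$. Since $|k|\le J$, the product $\circ$ preserves tameness. So do $\Phi$ and $\Phi^{-1}$, followed by truncation at order $CK$.

\subsection{A square which is accurate near the condensate}

To treat the energy and the RDMs together, we fix $\theta\in[-1,1]$ and a Hermitian form $O$ on symmetric two-particle functions with $\|\cT^{-1/2}O\cT^{-1/2}\|\le1$. All constants are uniform in $\theta$ and $O$. Define $L$ by
\[
L^\flat\simeq(1-\nu)D^\dagger D+\tfrac12\alpha^\dagger\alpha^\dagger(W+2\theta\nu O)\alpha\alpha .
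\]
By \eqref{eq:centered},
\begin{equation}\label{eq:omegaL}
\omega(L^\flat)=\nu(1-\nu)\bigl[\Tr\hat H_{N'}\rho-Ne_{\rm H}+\theta\Tr O\rho^{(2)}\bigr].
\end{equation}
Use \eqref{eq:Wbound}, the analogous bound for $O$, and $(1+h)^{1/2}\alpha=\varphi u+(1+h^{-1})^{1/2}D$. They show that $L$ has a bounded number of terms, of bounded size, with order at most $6$ and $|k|\le2$. Since the averages of $W$ vanish,
\[
L=L_2+\mathrm{const}\cdot\theta\nu+(\text{terms of order at least }3).
\]

\begin{lemma}\label{lem:local}
There are tame polynomials $Y$, $R$ and a real $\zeta(\theta)=\sum_{1\le q\le K/2}\zeta_q(\theta)\nu^q$ such that
\begin{equation}\label{eq:I}
L-\zeta=Y^\dagger\circ Y+R .
\end{equation}
The terms of $Y$ are vector-valued, contain no $D^\dagger$, and have orders in $[1,K]$. The terms of $R$ have orders in $(K,4K]$. Each $\zeta_q$ is independent of $K$, is a polynomial in $\theta$ of degree at most $2q$, and obeys $|\zeta_q|\le(Cq)^q$. Finally, $\zeta_1(0)=E_{\rm B}$.
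\end{lemma}

\begin{proof}
Truncate $\Phi(L)$ at order $K$ and express it through $\gamma$. The result is $\tD^\dagger\tD+\zeta_1\nu+L'$, where $L'$ is tame and has orders at least $3$. Thus $\|L'\|_z\le Cz^3$ for small $z$. We look for
\[
\tilde Y=(1+M)(\tD-\Gamma)\qquad\text{with}\qquad \tilde Y^\dagger\tilde Y=\Phi(L)-\zeta\quad\text{through order }K .
\]
Here $M$ is matrix-valued, has orders at least $1$, and contains no $\tD$ or $\tD^\dagger$. The polynomial $\Gamma$ has orders at least $2$ and is a sum of terms
\begin{equation}\label{eq:Gamma}
\nu^q(\gamma^\dagger)^r\,\Omega^{1/2}\psi,\qquad\psi\in\hh^{\otimes(r+1)}\text{ symmetric},
\end{equation}
where $\Omega^{1/2}$ acts on the index which is left free. The symmetry of $\psi$ will give $\tilde Y$ a null vector.

The equation to be solved is
\begin{equation}\label{eq:rec}
\tD^\dagger(M+M^\dagger)\tD-\tD^\dagger\Gamma-\Gamma^\dagger\tD+\zeta-\zeta_1\nu=L'-P(M,\Gamma),
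\end{equation}
where $P$ collects the parts of $\tilde Y^\dagger\tilde Y$ with at least two factors from $M$, $\Gamma$ and their adjoints. At order $J$ the left side involves $M$ at order $J-2$ and $\Gamma$ at order $J-1$. The right side is Hermitian and involves only lower orders of $M$ and $\Gamma$. So we can solve for $J=3,\dots,K$ in turn, by sorting the terms on the right.

\begin{itemize}
\item Constant terms determine $\zeta$.
\item Terms with both creators and annihilators are written as $\tD^\dagger M'\tD$, using $\gamma=\Omega^{-1/2}\tD$ where necessary. We take $M=\frac14(M'+M'^\dagger)$.
\item Terms with creators only are written as $\nu^q\tD^\dagger(\gamma^\dagger)^ry$ with $y\in\hh^{\otimes(r+1)}$. This form depends on $y$ only through its scalar products with the vectors $\Omega^{1/2}\psi$, $\psi$ symmetric. These vectors form a closed subspace, and we replace $y$ by its orthogonal projection onto it. This determines $\Gamma$ in the form \eqref{eq:Gamma}.
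\item Terms with annihilators only are the adjoints of the previous ones.
\end{itemize}

Each replacement of $\gamma$ by $\Omega^{-1/2}\tD$ lowers $J_0\le K$ by one. It therefore increases the norm by at most a constant factor. Let $x_J=\|M\|_z+\|\Gamma\|_z/z$ after step $J$, with $x_2=0$. If $x_{J-1}\le1$, then \eqref{eq:banach} gives
\[
\|P\|_z\le z^2\bigl[(1+x_{J-1})^4-1-4x_{J-1}\bigr]\le11z^2x_{J-1}^2,
\]
and so $x_J\le C_0(z+x_{J-1}^2)$. For small fixed $z$, induction yields $x_J\le2C_0z$. Hence $M$, $\Gamma$, $\tilde Y$ and $\zeta$ are tame.

The recursion does not involve $K$ except as a stopping point. Taking $K=\max(8,2q)$ gives the bound on $\zeta_q$. Each step is real-linear in the right side of \eqref{eq:rec}, and $L'$ is affine in $\theta$. By induction, step $J$ produces polynomials in $\theta$ of degree at most $J-2$.

Finally, express $\tilde Y$ through $\beta$, and let $Y$ be $\Phi^{-1}(\tilde Y)$ truncated at order $K$. The polynomial $R=L-\zeta-Y^\dagger\circ Y$ is tame and has order at most $4K$. By \eqref{eq:hom}, $\Phi(R)$ vanishes through order $K$. So does $R$, and we delete those orders from its list of terms.
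\end{proof}

From now on $\nu=1/N$ and $K\nu$ is smaller than a suitable constant. Markov's inequality for polynomials gives $|\zeta_q''|\le(2q)^4(Cq)^q$ on $[-1,1]$. Summing over $q\le K/2$, we obtain
\begin{equation}\label{eq:zeta}
|\zeta(\theta)|+|\zeta''(\theta)|\le C\nu .
\end{equation}

\subsection{Upper bound on the groundstate energy}

\begin{lemma}\label{lem:upper}
$\nu(1-\nu)(E_0-Ne_{\rm H})\le\zeta(0)+(CK\nu)^{(K+1)/2}$.
\end{lemma}

\begin{proof}
Put $\theta=0$. We use a trial state of the exponential form familiar from coupled cluster theory~\cite{ck}. For every term \eqref{eq:Gamma} take $\nu^q(\gamma^\dagger)^{r+1}\psi/(r+1)$, and call the sum $S$. It is tame and has orders at least $3$. Since $\psi$ is symmetric, $[\tD,S]=\nu\Gamma$. Thus the formal series $\mathrm e^{S/\nu}|0\rangle=\sum_i\chi_i$, with $\chi_i$ of order $i$, is annihilated by $\tD-\Gamma$ and by $\tilde Y$. The vector $\chi_i$ contains at most $3i$ quasiparticles.

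On states with at most $CK$ quasiparticles, $\gamma$ and $\gamma^\dagger$ have norm at most $\sqrt{CK\nu}$. A term of order $J$ without $\tD,\tD^\dagger$ therefore has norm at most its size times $(CK\nu)^{J/2}$. In particular, the part of order $i$ of $S/\nu$ has norm at most $CK(CK\nu)^{i/2}$. So $\|\chi_i\|$ is at most the coefficient of $x^i$ in $\exp[CK\sum_{l\ge1}(x\sqrt{CK\nu})^l]$. Evaluate this function at $x=(4CK\nu)^{-1/2}$, and use $\tD\chi_i=\sum_l\Gamma_l\chi_{i+1-l}$, where $\Gamma_l$ is the part of order $l$. We get
\begin{equation}\label{eq:chi}
\|\tD^j\chi_i\|\le\mathrm e^{CK}(CK\nu)^{(i+j)/2},\qquad i\le K,\quad j\in\{0,1\}.
\end{equation}
Let $\chi=\sum_{i\le K}\chi_i$. Its vacuum component is $|0\rangle$, so $\|\chi\|\ge1$.

Let $L_{\rm T}=\sum_kL_k\sigma_k^{\rm T}$, where $L_k$ now denotes the part of $L$ with charge $k$ and $\sigma_k^{\rm T}$ is the Taylor polynomial of $\sigma_k$ of degree $K$ in $(t,\nu)$. The polynomial $L_{\rm T}$ is tame, and $L_{\rm T}-\zeta$ agrees with $\tilde Y^\dagger\tilde Y$ through order $K$. Hence all orders up to $K$ cancel in $\langle\chi,(L_{\rm T}-\zeta)\chi\rangle$. By \eqref{eq:chi}, order $J>K$ contributes at most $\mathrm e^{CK}(CK\nu)^{J/2}$. Absorbing $\mathrm e^{CK}$ into the constant,
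\begin{equation}\label{eq:trial}
|\langle\chi,(L_{\rm T}-\zeta)\chi\rangle|\le(CK\nu)^{(K+1)/2}.
\end{equation}

Identify the $N$-particle space with the subspace $t\le1$ of the Fock space over $\hh$, as in Ref.~\cite{lnss}, and let $\Pi$ project onto it. Then
\[
\langle\Pi\chi,L^\flat\Pi\chi\rangle=\sum_{|k|\le2}\langle\chi,L_kf_k(t)\chi\rangle,
\]
where $f_k=\sigma_k$ for $t\le1-\max(k,0)\nu$ and $f_k=0$ otherwise. For all $t\ge0$ we have $|f_k-\sigma_k^{\rm T}|\le(C(t+\nu))^{K+1}$. For small $t+\nu$ this is Cauchy's estimate, and otherwise it holds for each of the two functions separately. Also $1-\Pi\le t^K$.

The powers of $t+\nu$ which occur here are tame in $\gamma$. So \eqref{eq:chi} and the Cauchy-Schwarz inequality show that replacing $\sigma_k^{\rm T}$ by $f_k$, and $\|\chi\|^2$ by $\|\Pi\chi\|^2$, changes \eqref{eq:trial} by at most $(CK\nu)^K$. They also give $\|\Pi\chi\|\ge\frac12$. The variational principle for $\Pi\chi$ finishes the proof.
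\end{proof}

\subsection{Consequences of positivity}

Let $\rho$ be admissible. Every polynomial used below has degree at most a constant times $K$. At the end we choose $K$ so that $N'$ exceeds all these degrees.

Condition \eqref{eq:adm} extends to vector-valued $A$ with bounded kernels, possibly followed by one factor $D$. Indeed, cut off the kernels by finite rank projections, taking spectral projections of $T$ on the particle indices. With the two outer factors $(1+T)^{1/2}$ removed, the kernels of $A^\dagger A$ stay bounded and converge weakly. They are paired with trace class operators, because $\rho$ has finite energy.

More generally,
\begin{equation}\label{eq:weight}
\omega\bigl(A^\dagger p(t)A\bigr)\ge0\quad\text{if the polynomial $p$ is nonnegative on }[0,2].
\end{equation}
By the theorem of Luk\'acs~\cite{szego}, such a $p$ equals $ts_1+(2-t)s_2$, where $s_1,s_2$ are sums of squares of degree at most $\deg p$. Now $t=\beta^\dagger\beta$ and $2-t=u^\dagger u+(2-\nu\hat N)$. We may assume that $A$ changes the particle number by a definite amount, which is at most $N$. Then $2-\nu\hat N$ acts to the left of $A$ as a nonnegative number, and \eqref{eq:weight} follows. In particular, $\omega(p(t)D^\dagger D)=\omega(D^\dagger p(t+\nu)D)\ge0$ if $p\ge0$ on $[0,3]$.

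Let $\Lambda\ge20$ be a constant to be chosen, assume $\Lambda K\nu\le1$, and put
\[
\tau=t+\Lambda K\nu .
\]
A \emph{weight} is a polynomial $p(\tau)$ which is nonnegative for $-5K\nu\le t\le3+5K\nu$. A \emph{block} is an operator
\[
B=\nu^{q/2}u_{k'}(\beta^\dagger)^ry\,\beta^sD^j,\qquad j\in\{0,1\},
\]
with order $J=q+r+s+j\le3K$, charge $k=r-s-j$ and size $|B|=\|y\|K^{-q/2}$.

\begin{lemma}\label{lem:block}
For every block and every weight,
\[
\omega\bigl(B^\dagger p(\tau)B\bigr)\le3^{|k'|}2^J|B|^2\,\omega\bigl(p(\tau+k\nu)\,\tau^{J-j}(D^\dagger D)^j\bigr).
\]
\end{lemma}

\begin{proof}
We remove the factors of $B$ one at a time from the left, using \eqref{eq:weight} with the remaining factors as part of $A$.

A factor $u$ or $u^\dagger$ costs at most $3$, because $u^\dagger u=\nu\hat N-t$ and $uu^\dagger=u^\dagger u+\nu$. The kernel costs $\|y\|^2$, because $\|y\|^2-y^\dagger y$ is a square. For an annihilator, $\beta^\dagger p(\tau)\beta=p(\tau-\nu)t$. For the last factor, $D^\dagger p(\tau)D=p(\tau-\nu)D^\dagger D$.

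For a creator we use the matrix identity $\beta_i\beta_{i'}^\dagger=(t+\nu)\delta_{ii'}-(F^\dagger F)_{ii'}$, where $F_{ll',i}=(\beta_l\delta_{l'i}-\beta_{l'}\delta_{li})/\sqrt2$. It gives
\[
\beta\,p(\tau)\beta^\dagger=p(\tau+\nu)(t+\nu)-F^\dagger p(\tau+2\nu)F ,
\]
and the last part can be dropped by \eqref{eq:weight}.

At each step we bound $t$ or $t+\nu$ by $\tau$. The final polynomial is $p(\tau+k\nu)$ times $r+s$ factors $\tau+i\nu$ with $|i|\le J$. Each factor lies between $0$ and $2\tau$. Since $\nu\le\tau/K$, the lemma follows.
\end{proof}

We say that a number is \emph{controlled by} a function $w(\tau)$ if its modulus is at most $\omega(w_1D^\dagger D+w_0)$, for some polynomials with $w_0,w_1\ge0$ and $w_1+w_0/\tau\le w$ on $0\le t\le3$. Controls add. If a number is controlled by a polynomial $w$, then its modulus is at most $\omega(w\,(D^\dagger D+\tau))$.

By the Cauchy-Schwarz inequality and Lemma~\ref{lem:block}, for blocks $A,B$, a weight $p$ and any $\xi>0$, the number $\omega(A^\dagger pB)$ is controlled by
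\begin{equation}\label{eq:control}
3^{J_A+J_B+|k_A'|+|k_B'|}\,|A||B|\,\Bigl[\xi\,p(\tau+k_A\nu)\,\tau^{J_A-1}+\xi^{-1}p(\tau+k_B\nu)\,\tau^{J_B-1}\Bigr].
\end{equation}

Finally, let $X$ be a scalar term of order $J\le4K$. Then $X^\flat=A^\dagger B$ for two blocks with $J_A+J_B=J$ and $J_A,J_B\ge J/2-1$, and with $|A||B|$ equal to the size of $X$. To obtain them, give each block half of the power of $\nu$, and cut the string of $r+s$ creators and annihilators in the middle. One block gets the kernel $y$ and the other an identity kernel. The indices which cross the cut become vector indices.

\subsection{Lower bound for admissible density matrices}

\begin{lemma}\label{lem:lower}
There are constants $m_0$ and $C$ such that, if $m\ge m_0$, $K=8m$ and $Cm\le N'\le N$, every admissible $\rho$ satisfies
\[
\omega(L^\flat)\ge\zeta(\theta)-(Cm\nu)^{m+1}.
\]
\end{lemma}

\begin{proof}
\emph{Three representations.} The first is \eqref{eq:I}. The second follows from Lemma~\ref{lem:bog} and \eqref{eq:zeta}:
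\begin{equation}\label{eq:II}
L-\zeta=Z_1^\dagger\circ Z_1+cD^\dagger D+R_1+O(\nu).
\end{equation}
Here $O(\nu)$ is a number, and $R_1$ has a bounded number of terms of bounded size, with orders between $3$ and $6$.

For the third, fix $\eta>0$, take $n$ from Lemma~\ref{lem:far}, and put $Z_2=(h^{(n)}+\eta)^{1/2}\alpha^{n}$. This is a finite sum of blocks, since on symmetric functions $(h^{(n)}+\eta)^{1/2}$ is a bounded operator times $(1+h_1)^{1/2}$. If $y$ acts on $k$ of the $n$ particles, then
\[
(\alpha^\dagger)^ny\,\alpha^n\simeq(\alpha^\dagger)^ky\,\alpha^k\prod_{i=k}^{n-1}(1-i\nu).
\]
Therefore
\begin{equation}\label{eq:III}
L^\flat-\zeta\simeq Z_2^\dagger Z_2+cD^\dagger D-\eta+\nu R_2 ,
\end{equation}
where $R_2$ is a finite sum of products $A^\dagger B$ of blocks. The numbers, orders and sizes of the blocks in $Z_2$ and $R_2$ are bounded in terms of $\eta$. We take $m_0\ge n$.

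\emph{Partition of unity.} Let $p_<$, $p_=$ and $p_>$ be the probabilities of fewer than $m$, exactly $m$, and more than $m$ successes in $\ell>m$ independent trials with success probability $\tau/5$. These are polynomials in $\tau$ with sum one. Put $G=p_=+p_>$. For $0\le t\le3$ and $|i|\le6K$ we have $\tau\le4$ and $\tau/2\le\tau+i\nu\le5$, and
\begin{gather}
(\tau/5)^m\le G\le(\ell\tau/m)^m,\qquad p_>\le(\ell\tau/m)\,G,\label{eq:p1}\\
|p(\tau+i\nu)-p(\tau)|\le(\mathrm e^{|i|/\Lambda}-1)\,p(\tau)\le\mathrm e^{|i|}p(\tau)/\Lambda\qquad(p=G\text{ or }p_>),\label{eq:p2}\\
1-p_>(\tau+i\nu)\le2^m\mathrm e^{-\ell\tau/20}.\label{eq:p3}
\end{gather}
The bounds on $G$ follow by considering the first $m$ trials and by a union bound. The bound on $p_>$ holds because, for $j\ge m$, the probability of $j+1$ successes is at most $\ell\tau/m$ times that of $j$ successes.

For \eqref{eq:p2}, note that with $x=\tau/5$,
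\[
G=x^m\,m\binom\ell m\int_0^1s^{m-1}(1-xs)^{\ell-m}\,\mathrm ds ,
\]
and similarly for $p_>$ with $m+1$ in place of $m$. So $p/\tau^{m+1}$ decreases, while $p$ increases, and $(m+1)\nu/\tau\le1/\Lambda$. For \eqref{eq:p3}, use that the probability of at most $m$ successes is at most $2^m(1-x/2)^\ell$.

\emph{Joining the representations.} If $Z$ is a sum of blocks, then
\[
\omega(Z^\dagger Zp)=\omega(Z^\dagger pZ)+\cC(Z,p),\qquad
\cC(Z,p)=\sum_{A,B}\omega\bigl(A^\dagger[p(\tau-k_B\nu)-p(\tau)]B\bigr),
\]
where $A$ and $B$ run over the blocks of $Z$. Multiply \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} on the right by $p_<$, $p_=$ and $p_>$ respectively, add them, and apply $\omega$. The three parts $\omega(Z^\dagger pZ)$ are nonnegative by \eqref{eq:weight}. Hence
\begin{equation}\label{eq:glue}
\omega(L^\flat)-\zeta\ge c\,\omega(GD^\dagger D)-\Delta_1-\Delta_2-\Delta_3,
\end{equation}
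where
\begin{align*}
\Delta_1&=|\cC(Y^\flat,G)|+|\cC(Z_1^\flat,G)|+|\cC(Z_1^\flat,p_>)|,\\
\Delta_2&=|\omega(R^\flat p_<)|+|\omega(R_1^\flat p_=)|,\\
\Delta_3&=C\nu\,\omega(p_=)+\eta\,\omega(p_>)+|\cC(Z_2,p_>)|+\nu|\omega(R_2p_>)| .
\end{align*}
We estimate these with \eqref{eq:control}. Since $G$ and $p_>$ are monotone, each square bracket in $\cC$ is a weight up to a sign. In $\Delta_2$ we split every term into two blocks and use $A^\dagger Bp(\tau)=A^\dagger p(\tau-k_B\nu)B$. In $\Delta_1$ and $\Delta_2$ all blocks have order at least one, and $|k_A'|+|k_B'|\le J_A+J_B$.

Fix a small $\tau_0\in(0,1)$. In $\Delta_1$ and for $R_1$ we choose $\xi=\tau_0^{(J_B-J_A)/2}$, and elsewhere $\xi=1$. With the first choice,
\begin{equation}\label{eq:xi}
\xi\tau^{J_A-1}\le\tau_0^{(J_A+J_B)/2-1},\qquad\xi^{-1}\tau^{J_B-1}\le\tau_0^{(J_A+J_B)/2-1}\qquad(\tau\le\tau_0).
\end{equation}
Let $w$ be the resulting control of $\Delta_1+\Delta_2$. We bound it pointwise in two regions.

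Suppose $\tau\le\tau_0$. By \eqref{eq:p2}, the shifted brackets in $\Delta_1$ are at most $2\mathrm e^{J_A+J_B}G/\Lambda$. By tameness and \eqref{eq:xi}, $\Delta_1$ contributes at most
\[
\frac{CG}{\Lambda\tau_0}\Bigl(\sum_{J\ge1}C^J\tau_0^{J/2}\Bigr)^2\le\frac{CG}{\Lambda}.
\]
The terms of $R_1$ have $J_A+J_B\ge3$, so by \eqref{eq:p2} and \eqref{eq:xi} they contribute at most $C\sqrt{\tau_0}\,G$. For $R$ we use $p_<\le1$ and the inequality $J/2-2\ge m+J/8$, valid for $J>8m$. By \eqref{eq:p1}, its contribution is at most
\[
\sum_{J>K}C^J\tau^{J/2-2}\le G\sum_{J>K}(5C)^J\tau_0^{J/8}\le C\sqrt{\tau_0}\,G .
\]
Thus $w\le C(\sqrt{\tau_0}+1/\Lambda)G$ in this region.

Suppose $\tau\ge\tau_0$. Every shifted weight in $\Delta_1$ and $\Delta_2$ is bounded by the right side of \eqref{eq:p3}. The remaining factors add up to at most $C_1^m$, where $C_1$ depends on $\tau_0$ but not on $\ell$, $\eta$ or $\Lambda$. So in this region
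\[
w\le(2C_1)^m\mathrm e^{-\ell\tau_0/20},\qquad G\ge1-2^m\mathrm e^{-\ell\tau_0/20}.
\]

In $\Delta_3$, blocks of order zero occur and give a factor $1/\tau$. Using \eqref{eq:p1}, \eqref{eq:p2} and $\nu\le\tau/\Lambda$, we find that $\Delta_3$ is controlled by
\[
\frac{C\nu G}{\tau}+\Bigl(\eta+\frac{C_\eta}\Lambda+C_\eta\nu\Bigr)\frac{p_>}{\tau}\le\frac\ell m\Bigl(\eta+\frac{C_\eta'}{\Lambda}\Bigr)G ,
\]
with constants $C_\eta,C_\eta'$ depending on $\eta$.

Now choose, in this order, $\tau_0$ small, $\ell=C_2m$ with a large integer $C_2$, $\eta$ small, and $\Lambda$ large. None of $\tau_0,C_2,\eta,\Lambda$ depends on $m$ or $N$. With these choices $\Delta_1+\Delta_2+\Delta_3$ is controlled by $cG/4$. All degrees are at most $Cm$, and $Cm\le N'$ also ensures $\Lambda K\nu\le1$.

Since $h\ge1$, \eqref{eq:weight} applied to $A=(1-h^{-1})^{1/2}D$ gives $\omega(GD^\dagger D)\ge\omega(Gt)$. Therefore \eqref{eq:glue} implies
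\[
\omega(L^\flat)-\zeta\ge\frac c4\,\omega\bigl(G\,(3D^\dagger D-\tau)\bigr)\ge\frac c4\,\omega\bigl(G\,(2t-\Lambda K\nu)\bigr).
\]
On $[0,2]$ the last polynomial is negative only where $\tau\le2\Lambda K\nu$. There $G\le(2C_2\Lambda K\nu)^m$ by \eqref{eq:p1}. So the polynomial is at least $-(Cm\nu)^{m+1}$, and \eqref{eq:weight} finishes the proof.
\end{proof}

\subsection{Proof of the theorem}

Put $\hat E(\theta)=Ne_{\rm H}+\zeta(\theta)/[\nu(1-\nu)]$. Note that $\hat E(0)$ does not depend on $O$, and that $N(Cm\nu)^{m+1}=Cm(Cm\nu)^m$. By \eqref{eq:omegaL} and Lemmas~\ref{lem:upper} and~\ref{lem:lower}, there is a constant $C_3$ such that, with $\delta_m=(C_3m/N)^m$,
\begin{equation}\label{eq:final}
E_0\le\hat E(0)+\tfrac12\delta_m,\qquad
\Tr\hat H_{N'}\rho+\theta\Tr O\rho^{(2)}\ge\hat E(\theta)-\tfrac12\delta_m
\end{equation}
for all admissible $\rho$.

Choose $m=\lfloor N'/C_4\rfloor$, with $C_4\ge2C_3$ so large that the hypotheses of the lemmas hold for $N'\ge N_0:=m_0C_4$. Then $\delta_m\le(N'/2N)^m\le\delta$ with $\kappa=1/(2C_4)$. Setting $\theta=0$ in \eqref{eq:final} proves \eqref{eq:main1}.

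By \eqref{eq:zeta}, $|\hat E''|\le C$ on $[-1,1]$. If $\Tr\hat H_{N'}\rho\le E_0+\varepsilon$, then \eqref{eq:final} gives
\[
\theta\bigl[\Tr O\rho^{(2)}-\hat E'(0)\bigr]\ge-\varepsilon-\delta-C\theta^2 .
\]
Taking $\theta=\pm\sqrt{(\varepsilon+\delta)/2}$, we get $|\Tr O\rho^{(2)}-\hat E'(0)|\le C\sqrt{\varepsilon+\delta}$. The same bound holds for $\rho_0^{(2)}$, since the $N'$-RDM of the groundstate is admissible. Subtracting the two and taking the supremum over $O$ proves \eqref{eq:main2}. \qed

\section{An example}
\label{sec:example}

\subsection{The system}

Ref.~\cite{wk} studies the one-dimensional Hamiltonian
\[
\hat H_N=\sum_k\Bigl(-\frac12\frac{\partial^2}{\partial x_k^2}+\frac12x_k^2\Bigr)+\lambda\sum_{k'<k}\delta(x_k-x_{k'}),\qquad\lambda>0 .
\]
In our notation $v(x)=g\,\delta(x)$ with $g=(N-1)\lambda$, and $Ne_{\rm H}$ is the Gross-Pitaevskii (GP) energy. We keep $g$ fixed and check the assumptions.

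For $f,f'\in H^1(\mathbb R)$, the product $\bar ff'$ is H\"older continuous with exponent $\frac12$ and constant $C\|f\|_{H^1}\|f'\|_{H^1}$. Hence $\delta(x)-\frac\mu2\mathrm e^{-\mu|x|}$ has form norm $O(\mu^{-1/2})$ as $\mu\to\infty$, which proves (A1). A minimizer exists by the compactness argument in Lemma~\ref{lem:far}. By \eqref{eq:centered},
\[
E_{\rm H}[f]-e_{\rm H}=\langle f,hf\rangle+\frac g2\int\bigl(|f|^2-\varphi^2\bigr)^2 ,
\]
so it is unique up to a phase. Also $Q\ge0$. Thus (A2) holds, and the theorem applies for every $g>0$.

The same argument gives (A2) whenever $v$ satisfies (A1) and has a nonnegative Fourier transform. This includes the repulsive Coulomb potential in three dimensions, for which (A1) follows from Hardy's inequality.

\subsection{Groundstate energy}

Apply \eqref{eq:final} to the true groundstate, with $m$ fixed. This gives the Bogoliubov formula $E_0=Ne_{\rm H}+E_{\rm B}+O(1/N)$, and $E_{\rm B}<0$ because $Q\ne0$. The operator $\hat H_{N'}$ is $N/N'$ times the mean-field Hamiltonian of $N'$ particles. Hence $E_{\rm HP}=Ne_{\rm H}+(N/N')\,[E_{\rm B}+O(1/N')]$. The three errors are compared in Table~\ref{tab:err}.

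\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Approximation & Type of bound & Distance from $E_0$\\
\hline
GP & upper & $|E_{\rm B}|+O(1/N)$\\
Hall-Post, as in Ref.~\cite{wk} & lower & $|E_{\rm B}|\,(N/N'-1)+O(N/N'^2)$\\
With positivity conditions & lower & at most $(N'/2N)^{\kappa N'}$\\
\hline
\end{tabular}
\caption{Errors in the total groundstate energy at fixed $g$.}
\label{tab:err}
\end{table}

For $1\ll N'\ll N$ the unconstrained bound is thus further from $E_0$ than the GP energy. With the constraints, any $N'\ge\max(N_0,s/\kappa)$ gives an error $O(N^{-s})$.

A computation would keep finitely many Hermite functions. It is then enough to impose \eqref{eq:adm} for polynomials in the retained modes. The other modes are in the vacuum, and the entrywise product of two positive semidefinite matrices is positive semidefinite. The result is a finite semidefinite program whose feasible points are admissible. Its value lies between $E_0-\delta$ and the $N$-particle variational energy in the same basis. That value need not be a lower bound on $E_0$, but its only additional error is the usual basis error.

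\subsection{Density matrices}

In one dimension $|f(x)|\le C\|(1+T)^{1/2}f\|$. For two-particle functions this also gives $\int|f(x,x)|^2\,\mathrm dx\le C\|\cT^{1/2}f\|^2$. So the norm in \eqref{eq:main2} bounds both the kernel of the 1-RDM and the diagonal of the 2-RDM:
\[
\sup_{x,y}\bigl|\rho^{(1)}(x,y)-\rho_0^{(1)}(x,y)\bigr|
+\int\bigl|\rho^{(2)}(x,x,x,x)-\rho_0^{(2)}(x,x,x,x)\bigr|\,\mathrm dx\le C\sqrt{\varepsilon+\delta}.
\]
The first quantity covers the diagonal, antidiagonal and contour plots of Ref.~\cite{wk}. The second concerns the function for which no convergence was reached there. With the positivity conditions, both converge exponentially in $N'$ for every $g>0$.

\section{Summary}
\label{sec:summary}

We have shown that the renormalized $N'$-particle Hamiltonian, minimized over density matrices which obey the $N'$-positivity conditions, gives the groundstate energy of $N$ bosons from below with error at most $(N'/2N)^{\kappa N'}$. Without these conditions the error is of order $N/N'$. Every near-minimizer also reproduces the 1-RDM and the 2-RDM, including for contact interactions. Exact $N$-representability is therefore not needed to reach any given order in $1/N$.

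The constants $\kappa$, $N_0$ and $C$ depend on the trap and on the interaction, and our proof does not give numerical values for them. The theorem thus makes no quantitative prediction for particular small sizes, such as $N=100$ and $N'=8$ in Ref.~\cite{wk}, and we report no computations. The best value of $\kappa$, and its behaviour as $g\to\infty$, remain open.

\end{document}
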